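\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\V{\mathrm{Var}}
\def\cov{\mathrm{Cov}}
\def\len{\mathrm{len}}
\def\dist{\mathrm{dist}}
\def\cN{\mathcal{N}}
\def\cU{\mathcal{U}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\title{\bf An Almost Sure Invariance Principle and the Law of the Iterated Logarithm for the Planar Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been known since 1959 that the length $L_n$ of the shortest tour through the first $n$ terms of an i.i.d.\ uniform sequence in the unit square is almost surely asymptotic to $\beta\sqrt n$. A central limit theorem for $L_n$ was obtained very recently. The almost sure size of the error, however, has remained unknown, the best bound being $O(\sqrt{\log n})$. We show that the whole sequence can be coupled with one continuous stationary Gaussian process $G$ so that $L_n-\E L_n-G(\log n)\to0$ almost surely. This gives a functional central limit theorem and the exact rate $\limsup (L_n-\beta\sqrt n)/\sqrt{2\log\log n}=\sigma$, where $\sigma^2=\lim\V(L_n)$. The main step concerns the error made by solving the problem separately in cells of $\nu$ points. We reduce the known bound on its variance from order $1/\log\log\nu$ to $(\log\nu)^{-5/4+o(1)}$, which is small enough to treat all sample sizes at once.
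\end{abstract}

\section{Introduction}

The traveling salesman problem is the standard example in the probability theory of combinatorial optimization. Given independent uniform points $U_1,U_2,\dots$ in $[0,1]^2$, let $L_n$ denote the length of the shortest closed tour through $U_1,\dots,U_n$. Beardwood, Halton and Hammersley \cite{BHH} proved that for some constant $\beta>0$,
\begin{equation}\label{eq:bhh}
L_n/\sqrt n\to\beta\qquad\text{almost surely.}
\end{equation}
As with any strong law, one would like to know the rate. For sums of i.i.d.\ variables the answer is the law of the iterated logarithm, which Strassen \cite{Strassen} explained by coupling the sums with a Gaussian process.

Much is known about $L_n$ for a single value of $n$. Steele \cite{Steele81} used the jackknife inequality of Efron and Stein \cite{ES} to show that $\V(L_n)$ is bounded, and Rhee and Talagrand \cite{RT} proved that $L_n-\E L_n$ is uniformly sub-Gaussian. Fluctuations of order one do occur \cite{Rhee91,Chatterjee}, and $\E L_n-\beta\sqrt n$ is bounded \cite{Alexander,Rhee94}. These results give $L_n-\beta\sqrt n=O(\sqrt{\log n})$ almost surely, and to our knowledge no better almost sure bound has appeared.

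Recently, Su \cite{Su} proved the long-sought central limit theorem for $L_n$. The square is cut into cells with about $\nu$ points each, and the tour length is compared with the sum of the tour lengths in the cells. A multiscale argument in the spirit of Aizenman and Wehr \cite{AW} shows that the variance of this cutting error vanishes as $\nu\to\infty$. The bound obtained there is at best of order $1/\log\log\nu$.

A limit theorem for each $n$ does not determine the almost sure rate, even when it is combined with Gaussian tails. The sequence $L_n$ is neither a partial sum nor a martingale, and no maximal inequality comes with it. If $L_m-\E L_m$ took $n^{c}$ nearly independent values as $m$ ran from $n$ to $2n$, the true rate would be $\sqrt{\log n}$. To exclude this by cutting, the error must be small for polynomially many sample sizes at once, and this calls for a variance below $1/\log\nu$.

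In this paper we prove such a bound. We then construct a continuous stationary Gaussian process $G$ for which $L_n-\E L_n-G(\log n)\to0$ almost surely. In particular, the exact rate in \eqref{eq:bhh} is given by
\begin{equation}\label{eq:lil}
\limsup_{n\to\infty}\frac{L_n-\beta\sqrt n}{\sqrt{2\log\log n}}
=-\liminf_{n\to\infty}\frac{L_n-\beta\sqrt n}{\sqrt{2\log\log n}}=\sigma
\qquad\text{almost surely,}
\end{equation}
where $\sigma^2=\lim\V(L_n)\in(0,\infty)$.

Section 2 collects the classical facts that we use. In Section 3 we bound the influence of the points outside a square on the cost of the points inside it, and deduce the cutting estimate. Section 4 gives the invariance principle and its consequences, and Section 5 lists what remains open. The proofs are in the appendices.

\section{Background on Random Tours}

For a finite set $x\subset\R^2$, let $T(x)$ be the length of a shortest closed tour through $x$, with $T(x)=0$ if $\#x\le1$. We write $\len$ for length counted with multiplicity, $|Q|$ for the area of a square, and $\|\cdot\|_p$ for the $L^p$ norm. Throughout, we fix an exponent
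\[
1/2<\gamma<5/8 .
\]
The letters $c,C$ denote positive constants that depend at most on $\gamma$, while $C_p$ may also depend on $p$.

If $x$ is a nonempty subset of a square of side $b$, then (see \cite{SteeleBook})
\begin{equation}\label{eq:basic}
0\le T(x\cup\{z\})-T(x)\le2\,\dist(z,x),\qquad T(x)\le Cb\sqrt{\#x}.
\end{equation}
The results of \cite{Alexander,Rhee94} and \cite{RT} state that for all $n$ and all $p\ge2$,
\begin{equation}\label{eq:known}
|\E L_n-\beta\sqrt n|\le C,\qquad \|L_n-\E L_n\|_p\le C\sqrt p .
\end{equation}

An \emph{exterior} for a closed square $B$ is a finite set $\omega$ disjoint from the interior of $B$. The Efron--Stein inequality says that $\V(F)\le\sum_i\E(F-F_i)^2$ when $F$ is a function of independent inputs and $F_i$ does not depend on the $i$th. Let $x$ consist of at least two independent points, with arbitrary laws, in a square of side $b$. The discs centered at these points with radius half the nearest neighbor distance are disjoint. Deleting one point at a time and using \eqref{eq:basic}, we get
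\begin{equation}\label{eq:jack}
\V\big(T(\omega\cup x)\big)\le Cb^2\qquad\text{for every fixed }\omega .
\end{equation}

We also need the following form of the patching argument of Karp \cite{Karp}.

\begin{lemma}\label{lem:patch}
(a) Let $\cN$ be a connected finite union of segments. Let $A$ be a union of components of $\R^2\setminus\cN$ and $A'$ the union of the others. If the closed polygonal curves $\Gamma_1,\Gamma_2$ both meet $\cN$, there is a closed walk made of $\Gamma_1\cap A'$ and $\Gamma_2\cap A$, each traversed once, and of $\cN$, each part of which is traversed once or twice.

(b) Let $\omega$ be an exterior for a square $B$ of side $b$. As $x$ ranges over the nonempty finite subsets of $B$, the difference $T(\omega\cup x)-T(x)$ varies by at most $24b$. An optimal tour $\Gamma$ of $\omega\cup x$ satisfies $\len(\Gamma\cap B)\le T(x)+12b$.
\end{lemma}

\section{The Influence of the Exterior}

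Given two exteriors $\omega_1,\omega_2$ for a square $B$ of side $b$, consider
\begin{equation}\label{eq:H}
H(x)=T(\omega_1\cup x)-T(\omega_2\cup x),\qquad x\subset B .
\end{equation}
As in \cite{Su}, the cutting error is controlled by differences of this form. Lemma \ref{lem:patch} gives $\V(H)\le Cb^2$, and we need to gain a little more than a logarithm.

\subsection{Two Sources of Variance}

We divide $B$ into small cells and treat separately the numbers of points in the cells and their positions.\medskip

\noindent\textbf{Source 1: The Counts.} The first result says that the mean cost of additional points is almost the same for every exterior.

\begin{proposition}\label{prop:count}
Let $\omega$ be an exterior for $[0,1]^2$, possibly empty, and put
\[
\mu(n)=\E\,T(\omega\cup\{U_1,\dots,U_n\})-\beta\sqrt n .
\]
If $n,n'\ge1$ and $|n'-n|\le n^{9/16}$, then $|\mu(n')-\mu(n)|\le Cn^{-1/16}$.
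\end{proposition}

\noindent\textbf{Source 2: The Positions.} Fix a large $s$. Let $B$ have side $b=s2^j$ and divide it into cells of side $s$. Assign between $1$ and $2s^2$ indices $i$ to each cell. Let $\pi_i$ be the map that folds $\R^2$ onto the cell of $i$ by repeated reflection in its sides, and set
\begin{equation}\label{eq:model}
x_i=\pi_i(y_i+\lambda g_i).
\end{equation}
Here $y_i\in\R^2$ and $\lambda\in[1/s,s]$ are fixed, and the $g_i$ are independent standard Gaussian vectors in $\R^2$. The coefficients of the linear regression of $H$ on $g=(g_i)$ are
\[
h=\cov(H,g)=\E\,\nabla_gH .
\]

\begin{definition}
For fixed $s$, let $\alpha(b)$ be the supremum of $|h|/b$ over all such assignments, all $y$ and $\lambda$, and all nonempty exteriors $\omega_1,\omega_2$.
\end{definition}

Bessel's inequality gives $|h|^2\le\V(H)$, so $\alpha(b)\le C$. The next result improves on this recursively.

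\begin{proposition}\label{prop:linear}
Suppose that $s$ exceeds an absolute constant and $b\ge s^{20}$. Let $b'$ be the number of the form $s2^{j'}$ in $(b^{1/4}/2,b^{1/4}]$. Then
\[
\alpha(b)^2\le C\,\alpha(b')\,(\log b)^{-5/8}.
\]
\end{proposition}

The reason is as follows. If $h$ is large, the two optimal tours respond differently when the points move in the direction $h$. We partly resample $g$ along restrictions of $h$ to many thin regions, and give each region to the tour that the resampling favors. The regions can be arranged on about $\log b$ scales so that a curve of length $O(b)$ separates the two kinds. Resampling leaves the expected tour length unchanged, so the total gain cannot exceed the cost of resampling and of patching along the curve.

\begin{remark}
The multiscale curve comes from the work of Leighton and Shor on grid matching \cite{LS}. Ding and Wirth \cite{DW} used curves of this type to study the random field Ising model.
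\end{remark}

\subsection{The Cutting Error}

A linear projection need not account for the variance of a statistic. Here, however, the bound on $h$ is uniform in $y$ and $\lambda$, and the variance due to the positions is controlled by an integral of $|h|^2$ over noise levels. This leads to the following theorem.

\begin{theorem}\label{thm:ext}
Let $x$ be a Poisson process of unit intensity in a square $B$ of side $\ell\ge\sqrt2$. If the exteriors $\omega_1,\omega_2$ contain a common corner of $B$, then
\[
\V\big(H(x)\big)\le C\ell^2(\log\ell)^{-2\gamma}.
\]
\end{theorem}

Because the exteriors are arbitrary, Theorem \ref{thm:ext} bounds the conditional variances of a martingale, and so it also controls high moments.

\begin{corollary}\label{cor:cut}
Let $\eta$ be a Poisson process of intensity $t$ in a square $S$. Partition $S$ into finitely many squares $Q$ with $t|Q|\ge\nu\ge2$, and let $R=T(\eta)-\sum_QT(\eta\cap Q)$. For $p\ge2$,
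\[
\|R-\E R\|_p\le C\Big(\sqrt p\,(\log\nu)^{-\gamma}+p^2\nu^{-1/2}\Big)|S|^{1/2}+Cp\max_Q|Q|^{1/2}.
\]
\end{corollary}

The results of Sections 2 and 3 are proved in Appendix \ref{app:ext}.

\section{The Tour Length as Points Are Added}

\subsection{Regularity in the Sample Size}

Let $\Pi$ be a Poisson process of unit intensity on $\R^2\times(0,\infty)$, whose last coordinate is an arrival time. Write $\Pi(Q;a,t)$ for the locations of its points in $Q\times(a,t]$, and let $X(Q;a,t)$ be
\[
T\big(\Pi(Q;a,t)\big)-\frac{\beta}{2\sqrt t}\,\#\Pi(Q;a,t)
\]
minus its expectation. The second term removes the effect of the random sample size. It is additive in $Q$, so Corollary \ref{cor:cut} applies to $X$ without change. We abbreviate
\[
X(a,t)=X([0,1]^2;a,t),\qquad Y(u)=X(0,e^u).
\]
By scaling, the process $X(Q;a,t)$ has the law of $|Q|^{1/2}X(|Q|a,|Q|t)$. Together with \eqref{eq:known} and the Poisson moment bounds, this gives
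\begin{equation}\label{eq:moment}
\|X(Q;a,t)\|_p\le Cp\,|Q|^{1/2}\qquad\text{whenever }t|Q|\ge1 .
\end{equation}

\begin{proposition}\label{prop:inc}
Let $1\le t'\le t$ and $1/t\le\delta\le1$. If $a\ge0$ and $t'-a\ge(1-\delta)t$, then for $p\ge2$,
\[
\|X(0,t)-X(a,t')\|_p\le C\sqrt p\,\big(\log(e/\delta)\big)^{-\gamma}+Cp^2\delta^{1/4}.
\]
\end{proposition}

This modulus is weak, but it suffices for chaining because $\gamma>1/2$.

\subsection{The Invariance Principle}

We can now state the main result.

\begin{theorem}\label{thm:main}
The sequence $U_1,U_2,\dots$ can be defined on one probability space with a centered stationary Gaussian process $(G(u))_{u\in\R}$ that has continuous paths, in such a way that
\[
L_n-\E L_n-G(\log n)\longrightarrow0\qquad\text{almost surely.}
\]
The covariance of $G$ is $\rho(v)=\lim_n\cov(L_n,L_{\lfloor e^vn\rfloor})$. With $\sigma^2=\rho(0)$, it satisfies
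\begin{equation}\label{eq:rho}
\sigma^2-\rho(v)\le C\big(\log(e/v)\big)^{-2\gamma}\quad(0<v\le1),
\qquad
|\rho(v)|\le\sigma^2\lfloor e^{v}\rfloor^{-1/2}\quad(v\ge0).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:lil}
The law of the iterated logarithm \eqref{eq:lil} holds. Moreover, for $0<t_0<t_1$, the processes $(L_{\lfloor nt\rfloor}-\E L_{\lfloor nt\rfloor})_{t_0\le t\le t_1}$ converge in law in $D[t_0,t_1]$ to $(G(\log t))_{t_0\le t\le t_1}$.
\end{corollary}

The proofs are given in Appendix \ref{app:main}.

\begin{remark}
We take the positivity of $\sigma$ from earlier work. By \cite[Corollary 1.1]{Su}, $\V(L_n)$ has a positive limit along even $n$; see also \cite{Rhee91}. No other result of \cite{Su} is used in the proofs.
\end{remark}

\section{Discussion}

We have shown that a single Gaussian path describes the centered tour lengths for all large $n$, up to an error that tends to zero. The proof combines a bound on the linear projection of $H$, a semiconcavity argument for the counts, and a coupling built from independent regions of space and time.

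Several questions remain. Like $\beta$, the constant $\sigma$ and the function $\rho$ are not explicit. We expect $\sigma^2-\rho(v)$ to be of order $v$ near zero, which is much more than \eqref{eq:rho} gives. We do not know whether the bounded sequence $\E L_n-\beta\sqrt n$ converges, although this has no effect on \eqref{eq:lil}. Finally, the argument is planar. In higher dimensions the cost of patching is of larger order than the fluctuations, and Proposition \ref{prop:linear} has no evident analogue.

\appendix

\section{Proofs for the Influence of the Exterior}\label{app:ext}

\noindent\textbf{Proof of Lemma \ref{lem:patch}:}
(a) The pieces of $\Gamma_1\cap A'$ and $\Gamma_2\cap A$ are finitely many paths with both ends on $\cN$. Together with $\cN$ they form a connected multigraph whose vertices of odd degree lie on $\cN$. Pair these vertices, join each pair by a path in $\cN$, and double the edges that these paths use an odd number of times. All degrees are now even, and an Euler circuit is the required walk.

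(b) Let $x,x'\subset B$ be nonempty, and let $\Gamma,\Gamma'$ be optimal for $\omega\cup x$ and for $x'$. Let $\cN$ consist of $\partial B$ and two segments in $B$ joining it to a point of $x$ and to a point of $x'$, with $\len(\cN)\le6b$. Apply (a) with $A=B\setminus\cN$ to the two tours, in both orders. This gives
\[
T(\omega\cup x')\le\len(\Gamma\setminus B)+T(x')+12b,\qquad T(x)\le\len(\Gamma\cap B)+12b .
\]
Adding these proves the first claim. Taking $x'=x$ in the first inequality proves the second. \done

\noindent\textbf{Proof of Proposition \ref{prop:count}:}
By Lemma \ref{lem:patch}(b) and \eqref{eq:known}, $\mu$ varies by at most $C$ over the positive integers. We may therefore assume that $n$ is large. Center the unit square $S$ at the origin. For $0<a\le1/2$, let $S_a$ be the concentric square of area $a$, and let $k(M,a)$ be the expected optimal length for $\omega$, the origin, and $M$ independent uniform points of $S\setminus S_a$. By \eqref{eq:basic}, one more such point costs at most $C(M+1)^{-1/2}$ on average. Hence
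\begin{equation}\label{eq:klip}
|k(M,a)-k(M',a)|\le C|\sqrt M-\sqrt{M'}| .
\end{equation}

\emph{Step 1: Replacing the count by the size of the hole.} Suppose that $aN\ge1$ and $|M-(1-a)N|\le1$. Take $N$ uniform points in $S$ and add the origin, at mean cost $O(N^{-1/2})$. Let $J$ of the $N$ points fall in $S_a$. Lemma \ref{lem:patch}(b), applied in $S_a$, and \eqref{eq:known} give
\[
\mu(N)+\beta\sqrt N=\E\,k(N-J,a)+\beta\,\E\sqrt{aJ}+O(\sqrt a).
\]
Since $\E|J-aN|\le\sqrt{aN}$, the right side equals $k(M,a)+\beta a\sqrt N+O(\sqrt a)$ by \eqref{eq:klip}. Thus
\begin{equation}\label{eq:psi}
\mu(N)=\psi(a)+O(\sqrt a),\qquad\text{where }\psi(a)=k(M,a)-\beta\sqrt{M(1-a)} .
\end{equation}
Now fix $a_0=n^{-1/8}$ and $M=\lfloor(1-2a_0)n\rfloor$. Every $a\in[a_0,3a_0]$ admits an $N$ as above, so $\psi$ varies by at most $C$ on this interval.

\emph{Step 2: Semiconcavity.} Let $q(z)=4\|z\|_\infty^2$, the area of the concentric square through $z$. Define
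\[
w=\frac1a\ \text{ if }q\le a,\qquad w=\frac{1-q}{(1-a)q}\ \text{ if }a\le q\le1,\qquad w=0\ \text{ if }q\ge1 .
\]
For $|\delta|\le a/2$ put $\phi_\delta(z)=z\sqrt{1+\delta w(z)}$. This map preserves rays and sends $q\in[a,1]$ affinely onto $[a+\delta,1]$. It therefore takes the uniform law on $S\setminus S_a$ to the uniform law on $S\setminus S_{a+\delta}$. It fixes $\omega$ and the origin.

We have $w\le1/a$ and $|z||\nabla w|\le C/a$. So $\phi_{\pm\delta}-\mathrm{id}$ has Lipschitz constant at most $C|\delta|/a$, and $\phi_\delta+\phi_{-\delta}-2\,\mathrm{id}$ has Lipschitz constant at most $C\delta^2/a^2$. These maps vanish outside $S$. For vectors $v\ne0$ and $\Delta$,
\begin{equation}\label{eq:taylor}
|v+\Delta|\le|v|+\frac{\ip v\Delta}{|v|}+\min\Big\{2|\Delta|,\frac{|\Delta|^2}{2|v|}\Big\}.
\end{equation}
Consider an edge of length $l$, of which length $l_0$ lies in $S$. Move its endpoints by $\phi_\delta$ and by $\phi_{-\delta}$. By \eqref{eq:taylor}, the two new lengths sum to at most $2l+Cl_0\delta^2/a^2$. An optimal tour has length at most $C\sqrt M$ in $S$, by Lemma \ref{lem:patch}(b) and \eqref{eq:basic}. Using its order of visits for both moved configurations, we obtain
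\[
k(M,a+\delta)+k(M,a-\delta)-2k(M,a)\le C\sqrt M\,\delta^2/a^2 .
\]
The same coupling shows that $k$ is continuous in $a$. Hence $\psi(a)-\Lambda a^2$ is concave on $[a_0,3a_0]$, with $\Lambda=C\sqrt n/a_0^2=Cn^{3/4}$.

\emph{Step 3: Conclusion.} If $\psi$ is differentiable at $a\in[3a_0/2,5a_0/2]$, then
\[
\psi(a\pm\Lambda^{-1/2})\le\psi(a)\pm\Lambda^{-1/2}\psi'(a)+1 .
\]
Since $\psi$ varies by at most $C$, it is $Cn^{3/8}$-Lipschitz on this smaller interval. The numbers $1-M/n$ and $1-M/n'$ lie in that interval and differ by at most $Cn^{-7/16}$. Now \eqref{eq:psi} gives $|\mu(n')-\mu(n)|\le Cn^{3/8-7/16}+C\sqrt{a_0}\le Cn^{-1/16}$. \done

\noindent\textbf{Proof of Proposition \ref{prop:linear}:}
Take $B=[0,b]^2$. Write $F_1(g),F_2(g)$ for the two tour lengths in \eqref{eq:H}, so that $h=\E\nabla(F_1-F_2)$. We may assume $h\ne0$. Put
\[
K=\Big\lfloor\frac{\log b}{2\log16}\Big\rfloor,\qquad r_k=16^{-k}b,\qquad\epsilon=K^{-1/2},\qquad\theta=K^{-1/8},\qquad\kappa=1-\sqrt{1-\theta^2}.
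\]
Note that $r_K\ge\sqrt b$ and $\kappa\le\theta^2$.

\emph{Step 1: A random curve.} All random variables introduced in this step are independent of one another and of $g$. Let $z$ be uniform on $[0,b]$. For $1\le k\le K$, the intervals of level $k$ are the intervals of the grid $z+r_k\mathbb Z$ that meet $[0,b]$. There are at most $2b/r_k$ of them. Give each interval $I$ a standard Gaussian variable $\zeta_I$. Let $f_0$ be a constant function whose value is uniform on $[-b,2b]$, and define
\[
f_k(v)=f_{k-1}(v)-\epsilon\sum_{I\text{ of level }k}\operatorname{sign}(\zeta_I)\,\dist(v,\R\setminus I).
\]
Each $f_k$ has slope at most $K\epsilon=\sqrt K$ in absolute value. The derivatives of the tents $\dist(\cdot,\R\setminus I)$ are orthogonal in $L^2(\R)$, so $\int(f_K')^2\le2bK\epsilon^2=2b$. The graph of $f_K$ over $[0,b]$ thus has length at most $3b$.

Let $\cN$ be the union of $\partial B$ and the part of this graph in $B$. It is connected and $\len(\cN)\le7b$. Let $A$ be the part of the interior of $B$ strictly above the graph.

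Define the \emph{core} of an interval $I$ of level $k$ to be
\[
D_I=\{(v,w):\ v\text{ lies in the middle half of }I,\ |w-f_{k-1}(v)|\le\epsilon r_k/8\}.
\]
The tent has height at least $r_k/4$ on the middle half. So $D_I$ is at vertical distance at least $\epsilon r_k/8$ from the graph of $f_k$, above it if $\zeta_I>0$ and below it otherwise. On the other hand $|f_j-f_k|\le\epsilon r_k/30$ for $j\ge k$, and all cores of higher level lie within vertical distance $\epsilon r_k(1/30+1/128)$ of that graph. The cores are therefore disjoint.

Say that the index $i$ \emph{belongs} to $I$ if the center of its cell lies in $D_I$. For large $s$ we have $s(1+\sqrt K)<\epsilon r_K/20$. So if $i$ belongs to $I$, its open cell misses $\cN$, and lies in $A$ exactly when $\zeta_I>0$. Averaging first over $f_0$ and then over $z$ shows that for every $i$,
\begin{equation}\label{eq:hit}
\P(i\text{ belongs to an interval of level }k)=\frac12\cdot\frac{\epsilon r_k/4}{3b}=\frac{\epsilon r_k}{24b}.
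\end{equation}

\emph{Step 2: Resampling.} Let $h_I$ be $h$ with the coordinates that do not belong to $I$ set to zero. Put $e_I=h_I/|h_I|$, or $e_I=0$ if $h_I=0$. These vectors have disjoint supports, and $e_I$ depends only on $z$, $f_0$ and the $\zeta_J$ of lower level. Define
\[
g'=g+\sum_I\xi_Ie_I,\qquad \xi_I=\theta\zeta_I-\kappa\ip g{e_I}.
\]
Integrating out $g$ gives, for every fixed vector $w$,
\[
\E\big[e^{\mathrm i\ip w{g'}}\mid z,f_0,\zeta\big]
=e^{-|w|^2/2}\prod_I\exp\Big(\mathrm i\theta\zeta_I\ip w{e_I}+\tfrac12\theta^2\ip w{e_I}^2\Big).
\]
The product has mean one, as we see by integrating out the $\zeta_I$ from level $K$ down to level $1$. Hence $g'$ is standard Gaussian, and
\begin{equation}\label{eq:same}
\E F_1(g')=\E F_1(g).
\end{equation}

\emph{Step 3: A tour for the resampled points.} Let $\Gamma_1,\Gamma_2$ be optimal tours for $F_1(g),F_2(g)$. Both meet $\partial B$, since the exteriors are nonempty. Both visit all the $x_i$ in $A$, and $A$ contains no point of either exterior. Lemma \ref{lem:patch}(a) and the optimality of $\Gamma_2$ give $\len(\Gamma_2\cap A)\le\len(\Gamma_1\cap A)+14b$. A second application gives a closed walk $W$ through $\omega_1$ and all the $x_i$, which follows $\Gamma_2$ in $A$ and $\Gamma_1$ outside $A\cup\cN$, and satisfies
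\[
\len(W)\le F_1(g)+28b .
\]

Move the vertices $x_i$ of $W$ to their positions under $g'$, keeping all other vertices fixed. Only indices that belong to some $I$ move. Let $d_i$ be the distance from $x_i$ to the union of the boundary of its cell and the other points of that cell. If $i$ belongs to $I$, the two edges of $W$ at $x_i$ have length at least $d_i$. They have the same directions as the edges of $\Gamma_{j(I)}$ at $x_i$, where $j(I)=2$ if $\zeta_I>0$ and $j(I)=1$ otherwise.

Almost surely all $d_i$ are positive and the Lipschitz functions $F_1,F_2$ are differentiable at $g$. The gradient of $F_j$ then equals that of the length of $\Gamma_j$ with its order of visits fixed, because this length is an upper bound for $F_j$ that is attained at $g$. The map $\pi_i$ is $1$-Lipschitz, and it is affine within distance $d_i$ of $y_i+\lambda g_i$. Using \eqref{eq:taylor} and $\min(1,r)\le r^{1/4}$, we conclude that
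\begin{equation}\label{eq:compare}
F_1(g')\le F_1(g)+28b+\sum_I\xi_I\ip{\nabla F_{j(I)}(g)}{e_I}
+C\sum_I\sum_i|\lambda\xi_Ie_{I,i}|^{5/4}d_i^{-1/4}.
\end{equation}

Each $x_i$ has density at most $C/\lambda^2\le Cs^2$. So $\P(d_i\le r)\le Cs^4r$ for $r\le1$, and $\E d_i^{-1/2}\le Cs^2$. By the Cauchy--Schwarz inequality, $\E[|\xi_I|^{5/4}d_i^{-1/4}\mid e_I]\le Cs$. At most $Cr_k^2$ indices belong to an interval of level $k$, so $\sum_i|e_{I,i}|^{5/4}\le Cr_k^{3/4}$ by H\"older's inequality. The last term of \eqref{eq:compare} therefore has mean at most
\[
Cs^{9/4}\sum_{k\le K}\frac b{r_k}\,r_k^{3/4}\le Cs^{9/4}b^{7/8}\le Cb .
\]

To evaluate the linear term, note that $\zeta_I$, $e_I$ and $g$ are independent. Gaussian integration by parts gives $\E[\ip ge\ip{\nabla F}e]=\E[F\cdot(\ip ge^2-|e|^2)]$ for fixed $e$. Let $\Sigma=\E\sum_Ie_Ie_I^{\mathsf T}$. Taking expectations in \eqref{eq:compare} and using \eqref{eq:same}, we get
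\begin{equation}\label{eq:balance}
\frac\theta{\sqrt{2\pi}}\,\E\sum_I|h_I|
\le Cb-\frac\kappa2\,\E\big[(F_1+F_2)(g^{\mathsf T}\Sigma g-\operatorname{tr}\Sigma)\big]
\le Cb+C\theta^2b\,\|\Sigma\|_{\mathrm{HS}} .
\end{equation}
The last step uses \eqref{eq:jack} and $\V(g^{\mathsf T}\Sigma g)=2\|\Sigma\|_{\mathrm{HS}}^2$.

\emph{Step 4: The cost of resampling.} Let $(\tilde e_J)$ be an independent copy of the family $(e_I)$. Then $\|\Sigma\|_{\mathrm{HS}}^2=\E\sum_{I,J}\ip{e_I}{\tilde e_J}^2$. The sum of $\ip{e_I}{\tilde e_J}^2$ over $J$ of level $j$ is at most the squared norm of $e_I$ on the union of the supports of these $\tilde e_J$. By \eqref{eq:hit}, its mean given $e_I$ is at most $\epsilon r_j/(24b)$. By symmetry we need only count pairs in which the level of $J$ is at least that of $I$. Therefore
\[
\|\Sigma\|_{\mathrm{HS}}^2\le2\sum_{k\le j\le K}\frac{2b}{r_k}\cdot\frac{\epsilon r_j}{24b}\le CK\epsilon=CK^{1/2}.
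\]
Since $\theta^2=K^{-1/4}$, the right side of \eqref{eq:balance} is at most $Cb$.

\emph{Step 5: The gain.} Tile $B$ by squares $B'$ of side $b'$. Condition on the points assigned to cells outside one such $B'$, and add them to both exteriors. By the definition of $\alpha$ and Jensen's inequality, the restriction of $h$ to $B'$ has norm at most $\alpha(b')b'$. A core of level $k$ meets at most $C\epsilon r_k^2/b'^2$ of these squares, because its slope is at most $\sqrt K$ and $b'\sqrt K\le\epsilon r_K$. Hence $|h_I|\le C\alpha(b')\sqrt\epsilon\,r_k$. Using \eqref{eq:hit} once more,
\[
\E\sum_I|h_I|\ge\sum_{k\le K}\frac{\E\sum_{I\text{ of level }k}|h_I|^2}{C\alpha(b')\sqrt\epsilon\,r_k}
=\frac{cK\sqrt\epsilon\,|h|^2}{\alpha(b')\,b}=\frac{cK^{3/4}|h|^2}{\alpha(b')\,b}.
\]
Substituting in \eqref{eq:balance} gives $|h|^2/b^2\le C\alpha(b')K^{-5/8}$. \done

\noindent\textbf{Proof of Theorem \ref{thm:ext}:}
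Adding the common corner to $x$ does not change $H$. So Lemma \ref{lem:patch}(b) shows that $H$ varies by at most $C\ell$ over all $x$, including $x=\emptyset$. We may thus assume that $m=\log\ell$ is large. Divide $B$ into cells of side $s\in[m^{20},2m^{20})$, with $\ell/s$ a power of two. Call a cell count \emph{typical} if it is within $s^{9/8}/2$ of $s^2$. A given count is atypical with probability at most $2e^{-cs^{1/4}}\le 2e^{-cm^5}$.

\emph{The counts.} Replace one typical count by $\lfloor s^2\rfloor$. Apply Proposition \ref{prop:count} in that cell, after scaling, to each exterior together with the points of the other cells. The terms involving $\beta$ cancel, so $\E[H\mid\text{counts}]$ changes by at most $Cs^{7/8}$. For an atypical count it changes by at most $C\ell$. The Efron--Stein inequality gives
\[
\V\big(\E[H\mid\text{counts}]\big)\le C(\ell/s)^2\big(s^{7/4}+\ell^2e^{-cm^5}\big)\le C\ell^2m^{-5}.
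\]

\emph{The positions.} The event that some count is atypical contributes at most $C\ell^4e^{-cm^5}$ to $\E\,\V(H\mid\text{counts})$. We now fix typical counts and work conditionally on them.

Realize the points as $x_i=\pi_i(y_i+W_i(s^2))$, where $y_i$ is uniform in its cell, $W_i$ is a standard planar Brownian motion, and all of these are independent. The folded motions are stationary reflecting Brownian motions, so the $x_i$ are independent and uniform in their cells. Their joint semigroup has spectral gap $\pi^2/(2s^2)$. Thus $\V(\E[H\mid y])\le e^{-\pi^2}\V(H)$, and so $\V(H)\le2\,\E\,\V(H\mid y)$.

Let $\tilde H$ be $H$ composed with the folding maps, and let $P_\tau$ be the heat semigroup. It\^o's formula gives
\[
\E\,\V(H\mid y)=\int_0^{s^2}\E\big|\nabla P_\tau\tilde H\big(y+W(s^2-\tau)\big)\big|^2\,d\tau .
\]
The integrand is at most $C\ell^2$, since there are at most $2\ell^2$ points and $H$ is $4$-Lipschitz in each. For $\tau\ge s^{-2}$, the vector $\sqrt\tau\,\nabla P_\tau\tilde H$ is the vector $h$ of the model \eqref{eq:model} with $\lambda=\sqrt\tau$. The integrand is then at most $\alpha(\ell)^2\ell^2/\tau$. It follows that
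\[
\V(H\mid\text{counts})\le C\ell^2\big(s^{-2}+\alpha(\ell)^2\log s\big).
\]

Finally, fix an integer $j$ with $\gamma_j:=\frac58(1-2^{-j})>\gamma$. For large $\ell$ we can apply Proposition \ref{prop:linear} $j$ times, starting from $b=\ell$, because $s$ is only a power of $\log\ell$. Using $\alpha\le C$ at the last scale gives $\alpha(\ell)\le Cm^{-\gamma_j}$. Since $\log s\le C\log m$, the theorem follows. \done

\noindent\textbf{Proof of Corollary \ref{cor:cut}:}
List the squares as $Q_1,\dots,Q_m$. Let $\mathcal F_j$ be generated by the points in the first $j$ of them, and let $\E_j$ integrate out the points in $Q_j$. Choose a corner $z_j$ of $Q_j$ and put
\[
H_j=T(\eta\cup\{z_j\})-T\big((\eta\cap Q_j)\cup\{z_j\}\big).
\]
Then $R=H_j+\varepsilon_j+(\text{a function of }\eta\setminus Q_j)$, where $\varepsilon_j$ is the difference between the costs of adding $z_j$ to $\eta\cap Q_j$ and to $\eta$. By \eqref{eq:basic}, each cost is at most twice the distance from $z_j$ to the set concerned, and it is zero if that set is empty. Hence $\P(|\varepsilon_j|>r)\le2e^{-ctr^2}$ and $\|\varepsilon_j\|_p\le C\sqrt{p/t}$.

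We can write $R-\E R=\sum_j(d_j'+d_j'')$, with martingale differences
\[
d_j'=\E[H_j-\E_jH_j\mid\mathcal F_j],\qquad d_j''=\E[\varepsilon_j-\E_j\varepsilon_j\mid\mathcal F_j].
\]
Lemma \ref{lem:patch}(b) gives $|d_j'|\le C|Q_j|^{1/2}$. Theorem \ref{thm:ext}, scaled and applied for each fixed $\eta\setminus Q_j$, gives $\E[(d_j')^2\mid\mathcal F_{j-1}]\le C|Q_j|(\log\nu)^{-2\gamma}$. By Bernstein's inequality for martingales,
\[
\Big\|\sum_jd_j'\Big\|_p\le C\sqrt p\,(\log\nu)^{-\gamma}|S|^{1/2}+Cp\max_j|Q_j|^{1/2}.
\]
Burkholder's inequality gives $\|\sum_jd_j''\|_p\le Cp\,(\sum_j\|d_j''\|_p^2)^{1/2}\le Cp^{3/2}\sqrt{m/t}$. Since $m/t\le|S|/\nu$, the proof is complete. \done

\section{Proofs for the Invariance Principle}\label{app:main}

\noindent\textbf{Proof of Proposition \ref{prop:inc}:}
For $\delta\ge1/16$ the claim follows from \eqref{eq:moment}. Otherwise, cut the unit square into $m^2$ equal cells with $\nu=t/m^2\in[\delta^{-1/2},4\delta^{-1/2}]$. This is possible because $t\ge1/\delta$, and it gives $1/m\le2\delta^{1/4}$. The two point sets have intensities $t$ and $t'-a\ge t/2$. By Corollary \ref{cor:cut}, both centered cutting errors satisfy the stated bound.

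In a given cell, the two point sets differ by a Poisson number $J$ of points, with mean at most $\delta\nu\le4\sqrt\delta\le1$. Their tour lengths differ by at most $CJ/m$. These differences are independent across cells, and $\E J^q\le C^qq!\,\sqrt\delta$ for integers $q\ge2$. By Bernstein's inequality, their centered sum has $L^p$ norm at most $C\sqrt p\,\delta^{1/4}+Cp/m\le Cp\delta^{1/4}$. Finally, the centered count terms differ by at most $Cp\sqrt\delta$ in $L^p$, since $\delta t\ge1$. \done

\noindent\textbf{Proof of Theorem \ref{thm:main}:}

\emph{Step 1: The limiting covariance.} For an integer $M\ge1$, the process
\[
Y^M(u)=M^{-1}X([0,M]^2;0,e^u)
\]
has the law of $Y(u+2\log M)$. Cut $[0,M]^2$ into unit squares $Q$. Corollary \ref{cor:cut} gives, for $u\ge1$ and uniformly in $M$,
\begin{equation}\label{eq:tile}
\Big\|Y^M(u)-M^{-1}\sum_QX(Q;0,e^u)\Big\|_2\le Cu^{-\gamma}.
\end{equation}
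The normalized sum has the same covariance function as $Y$. Fix $v\ge0$ and let $\rho_u=\cov(Y(u),Y(u+v))$. By \eqref{eq:tile} and \eqref{eq:moment}, $|\rho_{u+2\log M}-\rho_u|\le Cu^{-\gamma}$. The gaps between the numbers $2\log M$ tend to zero, so Proposition \ref{prop:inc} yields $\limsup_{w\to\infty}|\rho_w-\rho_u|\le Cu^{-\gamma}$. Hence $\rho_u$ converges as $u\to\infty$. Call the limit $\rho(v)$ and extend it evenly. It is positive definite, being a limit of covariances.

Proposition \ref{prop:inc} with $p=2$ gives the first bound in \eqref{eq:rho}. Since $\gamma>1/2$, Dudley's entropy integral converges. There is therefore a continuous centered stationary Gaussian process $G$ with covariance $\rho$.

For the second bound we use a standard orthogonality argument (compare \cite{DKS}). The time interval $(0,e^{u+v}]$ contains $\lfloor e^v\rfloor$ disjoint intervals of length $e^u$, the first being $(0,e^u]$. The conditional expectations of $Y(u+v)$ given the arrivals in each of them are orthogonal and have equal norms. Each squared norm is thus at most $\V(Y(u+v))/\lfloor e^v\rfloor$. Now apply the Cauchy--Schwarz inequality and let $u\to\infty$.

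\emph{Step 2: Reduction to a mesh.} Let $\cU=\{n+i/n:\ n\ge3,\ 0\le i<n\}$. We claim that almost surely, the oscillations of $Y$ and $G$ on the closed intervals between consecutive points of $\cU$ tend to zero.

In $[n,n+1]$ consider the nested grids of spacing $\delta_j=n^{-2^j}$, $j\ge0$. Link each point of grid $j+1$ to the nearest point of grid $j$ at or below it. Suppose that $\delta_j>e^{-n}$, and take $p=5\log(1/\delta_j)$ in Proposition \ref{prop:inc}. By Markov's inequality, the increment of $Y$ over a given link exceeds $C(\log(1/\delta_j))^{1/2-\gamma}$ with probability at most $\delta_j^5$. There are at most $2\delta_j^{-2}$ links, and $\sum_n\sum_j\delta_j^3<\infty$. By the Borel--Cantelli lemma, for all large $n$ the total increment along every chain of such links is at most
\[
C\sum_{j\ge0}(2^j\log n)^{1/2-\gamma}\le C(\log n)^{1/2-\gamma},
\]
which tends to zero. For $G$ the same argument applies to all $j$, and the claim follows by continuity.

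For $Y$, the last grid reached has spacing at most $e^{-n}$, which corresponds to time steps of length less than $3$. Almost surely, for all large $t$, at most $\log t$ points arrive in the unit square during $[t,t+3]$. Also, every point of the square is within $t^{-1/4}$ of a point that arrived by time $t$. By \eqref{eq:basic}, the tour length changes by at most $2t^{-1/4}\log t$ during this interval, and its mean changes by $O(t^{-1/2})$. The count term changes by $O(t^{-1/2}\log t)$. This proves the claim.

\emph{Step 3: Independent regions.} For each $k\ge0$, number the dyadic squares of side $2^{-k}$ in $[0,1]^2$ from $1$ to $4^k$. Measure time on the scale $u=\log t$, and let the $i$th square $Q$ die at
\[
d(Q)=k^2+(2k+1)\,i\,4^{-k}.
\]
Let the birth time $b(Q)$ be the death time of the parent of $Q$, with $b([0,1]^2)=-\infty$. Call $Q$ \emph{alive} at $u$ if $b(Q)\le u<d(Q)$. For $k^2\le u<(k+1)^2$, the squares alive at $u$ have level $k$ or $k+1$, and they partition the unit square. Define
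\[
Z(u)=\sum_{Q\text{ alive at }u}X\big(Q;e^{b(Q)},e^u\big).
\]
The regions $Q\times(e^{b(Q)},e^{d(Q)}]$ have disjoint interiors. So the processes contributed by different squares are independent.

We show that for each fixed $p\ge2$ and all large $u$,
\begin{equation}\label{eq:YZ}
\|Y(u)-Z(u)\|_p\le C_pu^{-1/4}.
\end{equation}
By Corollary \ref{cor:cut}, $Y(u)$ is within $C_pu^{-\gamma}$ in $L^p$ of the sum of $X(Q;0,e^u)$ over the living squares. A living square has age $a_Q=u-b(Q)\le4k$, whereas $\log(e^u|Q|)\ge k^2-(k+1)\log4$. After scaling, Proposition \ref{prop:inc} applies with $\delta=e^{-a_Q}$ and gives
\[
\big\|X(Q;0,e^u)-X(Q;e^{b(Q)},e^u)\big\|_p\le C_p|Q|^{1/2}(1+a_Q)^{-\gamma}.
\]
These differences are independent and centered. The births are evenly spread, so the living squares with age in any interval of length one have total area at most $C/k$. As $2\gamma>1$, it follows that $\sum_Q|Q|(1+a_Q)^{-2\gamma}\le C/k$. The Marcinkiewicz--Zygmund inequality now bounds the sum of the differences by $C_pk^{-1/2}$ in $L^p$, which proves \eqref{eq:YZ}. Taking $p=12$, the Borel--Cantelli lemma shows that $Y-Z\to0$ along $\cU$ almost surely.

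\emph{Step 4: Gaussian coupling.} We use Yurinskii's theorem in the form given in \cite[Chapter 10]{Pollard}. Let $V$ be a sum of independent centered vectors $\xi_i\in\R^D$, let $\delta>0$, and put $\Delta=D\delta^{-3}\sum_i\E|\xi_i|^3$. Then $V$ can be coupled with a centered Gaussian vector $V'$ of the same covariance so that
\[
\P(|V-V'|>3\delta)\le C\Delta\big(1+|\log\Delta|/D\big).
\]

Let $V_k$ collect the contributions of the squares of level $k$ to $Z(u)$, for $u\in\cU\cap[(k-1)^2,(k+1)^2]$. The $V_k$ are independent. Each has dimension $D\le Ck^3$ and is a sum of $4^k$ independent centered vectors. By \eqref{eq:moment}, their third moments sum to at most $CD^{3/2}2^{-k}$. With $\delta=1/k$, the error probabilities are summable in $k$. Couple the $V_k$ independently, and add up the resulting Gaussian vectors. We obtain a Gaussian process $Z'$ on $\cU$, with the covariance of $Z$, such that $Z-Z'\to0$ almost surely.

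It remains to couple $Z'$ with $G$. Let $Z^M$ be $M^{-1}$ times the sum of the copies of $Z$ built in the unit squares of $[0,M]^2$. It has the covariance of $Z$. By \eqref{eq:tile} and \eqref{eq:YZ}, $\|Y^M(u)-Z^M(u)\|_2\le Cu^{-1/4}$ for all large $u$, uniformly in $M$. The covariance of $Y^M$ tends to that of $G$. Along a subsequence of $M$, all the cross-covariances on the countable set $\cU$ converge too. The limit is the covariance of a centered Gaussian pair $(G,Z')$ on $\cU$, with the required marginals and with
\[
\V\big(G(u)-Z'(u)\big)\le Cu^{-1/2}.
\]
For this pair, $G-Z'\to0$ along $\cU$ almost surely.

Couplings on Polish spaces that share a marginal can be glued \cite[Lemma A1]{BP}. So we may realize $\Pi$, $Z'$ and the whole path of $G$ on one space. With Steps 2 and 3, this gives
\begin{equation}\label{eq:poisson}
Y(u)-G(u)\to0\qquad\text{almost surely as }u\to\infty .
\end{equation}

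\emph{Step 5: Fixed sample sizes.} Let $\tau_1<\tau_2<\cdots$ be the arrival times in the unit square. Their locations $U_1,U_2,\dots$ are i.i.d.\ uniform, and almost surely $|\tau_n-n|\le n^{0.55}$ for all large $n$. Let $\mu(n)=\E L_n-\beta\sqrt n$. This sequence is bounded, and Proposition \ref{prop:count} applies to it with $\omega=\emptyset$. So the expected tour length at time $t$ is $\beta\sqrt t+\mu(\lfloor t\rfloor)+o(1)$, and $\mu(\lfloor\tau_n\rfloor)=\mu(n)+o(1)$. Consequently,
\[
Y(\log\tau_n)=L_n-\mu(n)-\beta\Big(\sqrt{\tau_n}+\frac{n-\tau_n}{2\sqrt{\tau_n}}\Big)+o(1)=L_n-\E L_n+o(1).
\]
By Step 2, $G(\log\tau_n)-G(\log n)\to0$. The coupling statement now follows from \eqref{eq:poisson}. It implies that the centered pair $(L_n,L_{\lfloor e^vn\rfloor})$ converges in law to $(G(0),G(v))$. The covariances converge as well, by the moment bound in \eqref{eq:known}. \done

\noindent\textbf{Proof of Corollary \ref{cor:lil}:}
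The functional limit theorem follows from Theorem \ref{thm:main} and the stationarity and continuity of $G$. For \eqref{eq:lil}, recall that $\E L_n-\beta\sqrt n$ is bounded, and that $G(u)-G(\log\lfloor e^u\rfloor)\to0$ by Step 2 above. Since $G$ and $-G$ have the same law, it suffices to show that
\[
\limsup_{u\to\infty}G(u)/\sqrt{2\log u}=\sigma\qquad\text{almost surely.}
\]

Fix $0<\epsilon<1$. As $G$ is continuous, $m_0=\E\sup_{[0,1]}G$ is finite. Borell's inequality gives
\[
\P\Big(\sup_{[n,n+1]}G>m_0+(1+\epsilon)\sigma\sqrt{2\log n}\Big)\le n^{-(1+\epsilon)^2},
\]
and the upper bound follows from the Borel--Cantelli lemma.

For the lower bound, use \eqref{eq:rho} to choose $v_0$ with $\rho(v)\le\epsilon\sigma^2$ for $v\ge v_0$. Let $\chi_0,\chi_1,\dots$ be independent standard Gaussian variables. By Slepian's lemma, $\max_{1\le i\le n}G(iv_0)$ stochastically dominates $\sigma(\sqrt\epsilon\,\chi_0+\sqrt{1-\epsilon}\max_{1\le i\le n}\chi_i)$. It therefore exceeds $(1-\epsilon)\sigma\sqrt{2\log n}$ with probability tending to one, and hence almost surely for infinitely many $n$. So the limit superior is at least $(1-\epsilon)\sigma$. Letting $\epsilon\to0$ completes the proof. \done

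\end{document}
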